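\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\RR}{\mathbf R}

\title{The Loomis--Whitney inequality on Reiter--Heisenberg groups\\
from H\"older's inequality alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mao and Zhang proved an endpoint Loomis--Whitney inequality on the
Reiter--Heisenberg groups $\G_{qp}$. Their proof uses the $L^{3/2}\to L^3$
bound for the Radon transform, entropy duality, and the geometric and
nonlinear Brascamp--Lieb inequalities. We give a short, self-contained proof
that uses only H\"older's inequality, Tonelli's theorem and affine changes of
variables. It covers all $q$ and $p$ with the same exponents. The norm of the
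Radon transform in their constant is replaced by the smaller number $2$.
\end{abstract}

\section{Introduction}

Let $q,p\ge1$ be integers. The Reiter--Heisenberg group $\G_{qp}$ is
$\R^{q\times p}\times\R^p\times\R^q$ with Lebesgue measure and the product
\[
(x,y,t)\cdot(x',y',t')=\bigl(x+x',\,y+y',\,t+t'+\tfrac12(xy'-x'y)\bigr).
\]
Write $x(l)\in\R^q$ for the $l$-th column of the matrix $x$, and
$e_1,\dots,e_q$ for the standard basis of $\R^q$. A hat means that the
indicated coordinate is deleted. The $n=(q+1)p$ projections of $\G_{qp}$ are
\begin{equation}\label{eq:proj}
\begin{aligned}
\pi_{(l-1)q+k}(x,y,t)&=\bigl(\hat x_{kl},\,y,\,t+\tfrac12x_{kl}y_le_k\bigr),\\
\pi_{qp+l}(x,y,t)&=\bigl(x,\,\hat y_l,\,t-\tfrac12y_l\,x(l)\bigr),
\end{aligned}
\qquad 1\le k\le q,\quad 1\le l\le p.
\end{equation}

\begin{theorem}\label{thm}
Let $A=qp+p+2q-1$. For all nonnegative measurable functions $f_1,\dots,f_n$
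on $\R^{qp+p+q-1}$,
\begin{equation}\label{eq:main}
\int_{\G_{qp}}\prod_{j=1}^{n}f_j\circ\pi_j
\;\le\;2^{3q/A}\,
\prod_{j=1}^{qp}\|f_j\|_{\frac{pA}{p+1}}
\prod_{j=qp+1}^{n}\|f_j\|_{\frac{pA}{p+q}} .
\end{equation}
\end{theorem}

\paragraph{Previous results.}
Mao and Zhang \cite[Theorem 1]{MZ} proved \eqref{eq:main} with the constant
$\|\RR\|^{3q/A}$. Here $\|\RR\|$ is the norm of the Radon transform
$\RR f(\sigma,s)=\int_{\langle z,\sigma\rangle=s}f$ from $L^{3/2}(\R^2)$ to
$L^3(\mathbb S^1\times\R)$, with arc length on $\mathbb S^1$. It is finite by
a theorem of Oberlin and Stein \cite{OS}. Theorem~\ref{thm} contains the
theorem of Mao and Zhang, constant included. Indeed, for
$f(z)=(1+|z|^2)^{-1}$ we have $\int f^{3/2}=2\pi$ and
$\RR f(\sigma,s)=\pi(1+s^2)^{-1/2}$, so
\[
\|\RR\|^3\ge\frac{\|\RR f\|_3^3}{\|f\|_{3/2}^3}
=\frac{4\pi^4}{4\pi^2}=\pi^2>2^3 .
\]

The case $q=1$, that of the Heisenberg groups, is due to F\"assler and
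Pinamonti \cite{FP}. They deduced it from the Oberlin--Stein theorem by
induction and multilinear interpolation. Zhang \cite{Z} treated all Carnot
groups of corank one by an entropy method. To our knowledge, the only earlier
proof for general $q$ is the one in \cite{MZ}. It relies on the
Oberlin--Stein theorem, both directions of the duality between
Brascamp--Lieb and entropy inequalities \cite{CC}, the geometric
Brascamp--Lieb inequality (see \cite{BCCT}), and the nonlinear
Brascamp--Lieb inequality \cite{BBBCF}.

\paragraph{What is new.}
The contribution of this paper is the proof, which uses none of these
results. It needs no entropy, interpolation, rearrangement or Fourier
analysis, and it does not assume the case of the first Heisenberg group.

The idea is to view $\G_{q1}$ as the set of incident point--line pairs in
$\R^{q+1}$. On each line, H\"older's inequality produces an integral over two
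points with the weight $|y-y'|^q$. This weight is exactly the Jacobian of the
map that sends a line to those two points. All $q$ central directions are
thus treated at once. The remaining variables are handled by the classical
Loomis--Whitney inequality, whose short proof we include.

\paragraph{Credit for the ingredients.}
Lemma~\ref{lem:line} is a non-sharp case of the reversed
Hardy--Littlewood--Sobolev inequality of Dou and Zhu \cite{DZ}. The idea of
deriving it from an inequality of Carlson's type \cite{Ca} appears in
\cite[Section 2]{CDDFH}. Lemma~\ref{lem:inc} is a dual form of the endpoint
X-ray estimate \cite{OS,Ch}, and the two-point change of variables in its
proof is classical; see Drury \cite{D}. Shears like those in
Lemma~\ref{lem:p1} are used in \cite{MZ}. The plan of proving one estimate
for each column and then averaging comes from \cite{FP}. Everything we use is
proved below.

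\section{Notation and the classical inequality}

All functions from now on are nonnegative. For $a>0$ put
\[
[F]_a=\Bigl(\int F^{1/a}\Bigr)^{a}.
\]
We write $[F]_{a;v}$ when only the variable $v$ is integrated. Clearly
$[F^\theta]_{\theta a}=[F]_a^\theta$, and in particular $[F^a]_a=(\int F)^a$.
For a function of $(v,\zeta)$, Tonelli's theorem gives
$[F]_a=\bigl[[F]_{a;\zeta}\bigr]_{a;v}$. H\"older's inequality says that the
indices add:
\begin{equation}\label{H}
[F_1\cdots F_m]_{a_1+\dots+a_m}\le[F_1]_{a_1}\cdots[F_m]_{a_m}.\tag{H}
\end{equation}

Set $w_j=1+1/p$ for $j\le qp$ and $w_j=1+q/p$ for $j>qp$. With
$g_j=f_j^{A/w_j}$, the $A$-th power of \eqref{eq:main} reads
\begin{equation}\label{eq:goal}
\Bigl[\prod_{j=1}^n(g_j\circ\pi_j)^{w_j}\Bigr]_A
\le 8^q\prod_{j=1}^n\Bigl(\int g_j\Bigr)^{w_j}.
\end{equation}
Call a function \emph{admissible} if it is Borel, bounded, and zero outside a
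bounded set. Each $\pi_j$ is a measure-preserving shear followed by a
coordinate projection, so preimages of null sets are null. By this and
monotone convergence, it suffices to prove \eqref{eq:goal} for admissible
$g_j$.

\begin{lemma}[Loomis--Whitney \cite{LW}, Gagliardo \cite{G}]\label{lem:LW}
Let $r\ge2$, and let $h_1,\dots,h_r$ be admissible on $\R^{r-1}$. Then, with
$v\in\R^r$,
\[
\Bigl[\prod_{k=1}^r h_k(\hat v_k)\Bigr]_{r-1}\le\prod_{k=1}^r\int h_k .
\]
\end{lemma}

\begin{proof}
For $r=2$ this is Tonelli's theorem. For $r>2$ and $k<r$, let $m_k(v_r)$ be
the integral of $h_k$ over its variables other than $v_r$. By \eqref{H} with
$r-1=1+(r-2)$, and by induction,
\[
\Bigl[\prod_{k=1}^r h_k(\hat v_k)\Bigr]_{r-1;\,\hat v_r}
\le\Bigl(\int h_r\Bigr)\prod_{k<r}m_k(v_r).
\]
Apply $[\,\cdot\,]_{r-1;v_r}$ and use \eqref{H} again.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\subsection{Two points determine a line}

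\begin{lemma}\label{lem:line}
For admissible $\phi$ on $\R$,
\[
[\phi^2]_{q+2}\le 8^q\iint\phi(y)\,\phi(y')\,|y-y'|^q\,dy\,dy'.
\]
\end{lemma}

\begin{proof}
We may assume $M=\int\phi>0$. Fix $y'$, define $\rho>0$ by
$M\rho^q=\int\phi(y)|y-y'|^q\,dy$, and put $\omega(y)=\rho+|y-y'|$. Then
$\int\omega^{-2}=2/\rho$. Since $\omega^q\le2^{q-1}(\rho^q+|y-y'|^q)$, we
also have $\int\phi\,\omega^q\le2^qM\rho^q$. Applying \eqref{H} to
$\phi^2=(\phi\,\omega^q)^2(\omega^{-2})^q$ gives
\[
[\phi^2]_{q+2}\le(2^qM\rho^q)^2\,(2/\rho)^q
=8^qM\int\phi(y)\,|y-y'|^q\,dy .
\]
Multiply by $\phi(y')/M$ and integrate in $y'$.
\end{proof}

In the next lemma $(y,u)\in\R\times\R^q$ is a point, and $(x,u-yx)$ records
the slope and intercept of a line through it.

\begin{lemma}\label{lem:inc}
Let $g$ be admissible on $\R^q\times\R^q$, and let $\phi$ be admissible on
$\R\times\R^q$. Then, with $(x,y,u)\in\R^q\times\R\times\R^q$,
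\[
\bigl[g(x,u-yx)^{q+1}\,\phi(y,u)^2\bigr]_{q+2}
\le 8^q\Bigl(\int g\Bigr)^{q+1}\Bigl(\int\phi\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
Substitute $u=s+yx$ and put $\Phi(x,s)=[\phi(y,s+yx)^2]_{q+2;y}$. The left
side becomes $[g^{q+1}\Phi]_{q+2}$, which by \eqref{H} is at most
$(\int g)^{q+1}\int\Phi$. By Lemma~\ref{lem:line},
\[
\int\Phi\le 8^q\int\phi(y,s+yx)\,\phi(y',s+y'x)\,|y-y'|^q\,dx\,ds\,dy\,dy'
=8^q\Bigl(\int\phi\Bigr)^2 .
\]
The equality holds because, for $y\ne y'$, the linear map
$(x,s)\mapsto(s+yx,\,s+y'x)$ of $\R^{2q}$ has determinant $(y-y')^q$.
\end{proof}

\subsection{One column}

The next lemma is \eqref{eq:goal} for $p=1$.

\begin{lemma}\label{lem:p1}
On $\G_{q1}$, all admissible $g_1,\dots,g_{q+1}$ satisfy
\[
\Bigl[(g_{q+1}\circ\pi_{q+1})^{q+1}\prod_{k=1}^q(g_k\circ\pi_k)^2\Bigr]_{3q}
\le 8^q\Bigl(\int g_{q+1}\Bigr)^{q+1}\prod_{k=1}^q\Bigl(\int g_k\Bigr)^2 .
\]
\end{lemma}

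\begin{proof}
Here $x\in\R^q$ and $y\in\R$. Replace $t$ by the variable $u=t+\frac12yx$,
which preserves measure. Then $g_{q+1}\circ\pi_{q+1}=g_{q+1}(x,u-yx)$, and
for $k\le q$,
\[
g_k\circ\pi_k=h_k(\hat x_k,y,u),\qquad\text{where}\quad
h_k(\hat x_k,y,u)=g_k\Bigl(\hat x_k,\,y,\,u-\frac y2\sum_{i\ne k}x_ie_i\Bigr).
\]
Each $h_k$ is admissible, and $\int h_k=\int g_k$ by translation in $u$. If
$q=1$, the claim is Lemma~\ref{lem:inc} with $\phi=h_1$.

Let $q\ge2$. Put $G=\prod_{k=1}^q h_k(\hat x_k,y,u)$, and define an
admissible function $\phi(y,u)$ by $\phi^q=[G]_{q-1;x}$.
Lemma~\ref{lem:LW} in $x$, followed by \eqref{H} in $(y,u)$, gives
\begin{equation}\label{eq:phi}
\Bigl(\int\phi\Bigr)^q=[\phi^q]_q
\le\Bigl[\prod_{k=1}^q\int h_k\,d\hat x_k\Bigr]_q
\le\prod_{k=1}^q\int g_k .
\end{equation}
Let $\psi=G/\phi$ where $\phi>0$, and $\psi=0$ elsewhere. If $\phi(y,u)=0$,
then $G=0$ for almost every $x$. Hence $G=\phi\psi$ almost everywhere. Also
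$[\psi]_{q-1;x}=\phi^{q-1}$, so $[\psi]_{q-1}=(\int\phi)^{q-1}$. Now use
\eqref{H} with $3q=(q+2)+2(q-1)$, and then Lemma~\ref{lem:inc}:
\begin{align*}
\bigl[g_{q+1}(x,u-yx)^{q+1}G^2\bigr]_{3q}
&\le\bigl[g_{q+1}(x,u-yx)^{q+1}\phi^2\bigr]_{q+2}\,[\psi]_{q-1}^2\\
&\le 8^q\Bigl(\int g_{q+1}\Bigr)^{q+1}\Bigl(\int\phi\Bigr)^{2q}.
\end{align*}
The claim follows from \eqref{eq:phi}.
\end{proof}

\subsection{Several columns}

Let $p\ge2$ and fix a column $l$. By \eqref{eq:proj}, each index
$j\in\{1,\dots,n\}$ corresponds to the coordinate of $(x,y)$ that $\pi_j$
deletes. Let $B$ be the set of indices of $x_{1l},\dots,x_{ql},y_l$. Define
\[
w_{jl}=\begin{cases}
2&\text{if $j$ is the index of one of $x_{1l},\dots,x_{ql}$},\\
q+1&\text{if $j$ is the index of $y_l$},\\
1&\text{if $j\notin B$},
\end{cases}
\qquad\quad
F_l=\prod_{j=1}^n(g_j\circ\pi_j)^{w_{jl}} .
\]
We claim that
\begin{equation}\label{eq:col}
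[F_l]_A\le 8^q\prod_{j=1}^n\Bigl(\int g_j\Bigr)^{w_{jl}} .
\end{equation}

Split the variables into $\zeta=(x(l),y_l,t)\in\G_{q1}$ and the remaining
coordinates $v=(v_j)_{j\notin B}\in\R^r$. Here $r=(q+1)(p-1)\ge2$ and
$A=3q+r$. Formula \eqref{eq:proj} shows the following.
\begin{itemize}
\item If $j\in B$, then $\pi_j$ keeps $v$ and acts on $\zeta$ as the
corresponding projection of $\G_{q1}$. Let $m_j(v)$ be the integral of $g_j$
over its variables other than $v$.
\item If $j\notin B$, then $\pi_j$ deletes $v_j$ and translates $\zeta$ by a
vector depending only on $v$. Hence $\int g_j\circ\pi_j\,d\zeta$ equals
$m_j(\hat v_j):=\int g_j(\hat v_j,\zeta)\,d\zeta$.
\end{itemize}
In both cases $\int m_j=\int g_j$. For fixed $v$, apply \eqref{H} in $\zeta$
with $A=3q+1+\dots+1$, and apply Lemma~\ref{lem:p1} to the factors with
$j\in B$. This gives
\[
[F_l]_{A;\zeta}\le 8^q\prod_{j\in B}m_j(v)^{w_{jl}}
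\prod_{j\notin B}m_j(\hat v_j).
\]
Since $\sum_{j\in B}w_{jl}=3q+1$ and $A=(3q+1)+(r-1)$, applying \eqref{H} in
$v$ gives
\[
[F_l]_A\le 8^q\prod_{j\in B}\Bigl(\int m_j\Bigr)^{w_{jl}}\;
\Bigl[\prod_{j\notin B}m_j(\hat v_j)\Bigr]_{r-1}.
\]
By Lemma~\ref{lem:LW}, the last bracket is at most
$\prod_{j\notin B}\int m_j$. This proves \eqref{eq:col}.

Finally, $\frac1p\sum_{l=1}^pw_{jl}=w_j$ for every $j$. So \eqref{H} and
\eqref{eq:col} give
\[
\Bigl[\prod_{j=1}^n(g_j\circ\pi_j)^{w_j}\Bigr]_A
=\Bigl[\prod_{l=1}^pF_l^{1/p}\Bigr]_A
\le\prod_{l=1}^p[F_l]_A^{1/p}
\le 8^q\prod_{j=1}^n\Bigl(\int g_j\Bigr)^{w_j}.
\]
This is \eqref{eq:goal}, and Theorem~\ref{thm} is proved.\qed

\begin{remark}
We have not optimized the constant. It enters only through
Lemma~\ref{lem:line}: if that lemma holds with $C_q$ in place of $8^q$, the
same proof gives \eqref{eq:main} with the constant $C_q^{1/A}$. The best
$C_q$ is known \cite{DZ}; for example, $C_1=\pi^2/2$.
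\end{remark}

\end{document}
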